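\documentclass[11pt]{article}
\title{Theta constants and the inverse period mapping for the $K3$ surfaces
of type $(D_4)^3\oplus\langle -2\rangle\oplus\langle 2\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newenvironment{pf}{\par\noindent[Proof].\ }{\par\rightline{q.e.d.}}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Matsumoto, Sasaki and Yoshida \cite{MSY} uniformized the configuration space
of six lines in $\PP^2$ by periods of $K3$ surfaces. Matsumoto \cite{Ma}
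inverted their period mapping by theta constants, and Matsumoto and Terasoma
\cite{MT} found the corresponding Thomae formula.

Koike, Shiga, Takayama and Tsutsui \cite{KSTT} proposed to extend this theory
to dimension 6. They used the \emph{double $4H$ surfaces}
\begin{equation}\label{4H}
S(x):\quad w^2=\prod_{k=1}^4
\bigl(x^{(k)}_1st+x^{(k)}_2s+x^{(k)}_3t+x^{(k)}_4\bigr),
\end{equation}
branched along four curves $H_1,\dots,H_4$ of bidegree $(1,1)$ in general
position. The generic Picard and transcendental lattices are
\[
P=D_4^3\oplus\langle-2\rangle\oplus\langle2\rangle,\qquad
T=U(2)^2\oplus\langle-2\rangle^4 .
\]
Their Theorem 3 says that marked surfaces are classified by their periods in a
domain $D^+$ of type IV, modulo the level 2 congruence subgroup
$\Gamma=G(2)^+$. They left open the description of the inverse mapping. Here
we give it in terms of theta constants. We also determine the compactified
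quotient and the whole ring of modular forms for $\Gamma$.

Groups commensurable with $\Gamma$ have been studied by several authors.
Vinberg \cite{Vi} showed that the ring of modular forms for the full group
$G^+=O^+(T)$ is free. Freitag and Hermann \cite{FH} and Freitag and Salvati
Manni \cite{FS} described a quaternionic modular sixfold by theta series.
Clingher, Malmendier and Williams \cite{CMW1,CMW2} related the coefficients of
other $K3$ families of Picard number 14 to modular forms, and Poon \cite{Po}
studied the Kuga--Satake mapping in that rank. To our knowledge neither the
inverse mapping for (\ref{4H}) nor the ring for $\Gamma$ has been determined.
We use a modular form $\Phi$ whose construction and divisor are due to
Gritsenko \cite{Gr}. We follow Vinberg in comparing invariants with modular
forms, and Kond\=o \cite{Ko} in matching products of determinants with
reflective forms through their divisors.

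In Section 1 we attach to $S(x)$ three binary quartics
$A_\nu=\ell_{\nu1}\ell_{\nu2}\ell_{\nu3}\ell_{\nu4}$ with $A_1+A_2+A_3=0$.

In Section 2 we show that the period mapping identifies the invariant ring of
these data with the ring of modular forms for $\Gamma$ (Theorem 1). This gives
the Baily--Borel compactification of $D^+/\Gamma$. We also remove the nefness
hypothesis from the first assertion of \cite[Theorem 2]{KSTT} (Theorem 2).

In Section 3 we write $\Phi$ as a single Riemann theta constant of an abelian
eightfold with quaternion multiplication. Two linear substitutions in $\Phi$
give theta constants $\theta$ and $\psi$ on $D^+$.

In Section 4 we prove the Thomae formulas (Theorem 3)
\[
\prod_{k=1}^4[\ell_{1k},\ell_{3k}]=-\frac{(2\pi)^8}{\eta_1^4}\,\theta(Z)^2,
\qquad
[\ell_{31},\ell_{32}][\ell_{33},\ell_{34}]=\frac{4(2\pi)^4}{\eta_1^2}\,\psi(Z).
\]
Here $[\ ,\ ]$ is the determinant, $\eta_1$ is a period and $Z$ is the
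normalized period point. The formulas hold on all of $D^+$. From them we obtain
the equations of $H_1,\dots,H_4$ in terms of theta constants (Theorem 4).

In Section 5 we show that the ring of modular forms for $\Gamma$ is minimally
generated by $6$, $27$ and $37$ forms of weights $2$, $4$ and $6$. We express
all of them by theta constants and compute the dimension in every weight
(Theorem 5). This inverts the period mapping at every point, including the
boundary. Weight 6 cannot be avoided, since the forms of lower weight do not
separate points.

\section{Double $4H$ surfaces and triples of quartics}
\subsection{The parameter space}

We work over $\C$. Let $V_n$ be the space of binary forms of degree $n$, written
as polynomials in $s$, and put $[as+b,a's+b']=ab'-a'b$. Let
${\cal C}\subset V_1^{\otimes4}$ be the cone of decomposable tensors. For
$\ell_\nu=\ell_{\nu1}\otimes\dots\otimes\ell_{\nu4}\in{\cal C}$ put
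$A_\nu=\prod_k\ell_{\nu k}\in V_4$. We call $\nu\in\{1,2,3\}$ the \emph{row} of
the \emph{label} $(\nu,k)$, and read it modulo 3.

\begin{df}
Set
\[
Y=\{\ell=(\ell_1,\ell_2,\ell_3)\in{\cal C}^3: A_1+A_2+A_3=0\},\qquad
R=\C[Y]^{\SL}=\bigoplus_{d\ge0}R_d,
\]
where the coordinates of $V_1^{\otimes4}$ have degree $1$. Let $Y'\subset Y$ be
the set where the $A_\nu$ are nonzero and have no common multiple root. Let
$Y^\circ$ be the set where $A_1A_2A_3$ has $12$ distinct roots in $\PP^1$.
\end{df}

\begin{lem}\label{normal}
$Y$ is irreducible and normal of dimension $10$, and is finite and flat over
$V_4\oplus V_4$. The set $Y-Y'$ has codimension $3$.
\end{lem}
\begin{pf}
The Segre cone ${\cal C}$ is Cohen--Macaulay, and ${\cal C}\to V_4$ is the
quotient by $S_4$. This map is therefore finite and flat, and so is
$Y\to V_4\oplus V_4$. In particular $Y$ is Cohen--Macaulay. Outside codimension
2, no $A_\nu$ is zero and at most one has a multiple root. There $Y$ is locally
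isomorphic to $({\cal C}-0)\times V_4$, which is smooth. So $Y$ is normal, and it
is connected because it is a cone. The loci where some $A_\nu$ is zero, and
where there is a common multiple root, have dimensions 5 and 7.
\end{pf}

The space $R_1$ has dimension 6. It is spanned by the products
$[\ell_{\nu i},\ell_{\nu j}][\ell_{\nu k},\ell_{\nu l}]$ with
$\{i,j,k,l\}=\{1,2,3,4\}$.

\begin{lem}\label{triple}
Suppose that $R_1$ vanishes at $\ell\in Y$. Then either the cube of one linear
form divides all $A_\nu$, or
\begin{equation}\label{special}
A_\nu=a_\nu^3b_\nu,\qquad a_1+a_2+a_3=0,\qquad [a_1,a_2]\ne0,\qquad
b_\nu=a_{\nu+1}-a_{\nu+2}.
\end{equation}
In the first case $R_d$ vanishes at $\ell$ for all $d>0$.
\end{lem}
\begin{pf}
The hypothesis means that $A_\nu=a_\nu^3b_\nu$ with $a_\nu\ne0$. If some $A_\nu$
is zero or two $a_\nu$ are proportional, we are in the first case, and a
one-parameter subgroup moves $\ell$ to $0$. Otherwise we scale the $a_\nu$ to have
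sum zero. The map $(b_\nu)\mapsto\sum a_\nu^3b_\nu$ from $V_1^3$ to $V_4$ is
onto, so its kernel is a line. This line contains the $(b_\nu)$ of
(\ref{special}), since for them $a_\nu b_\nu=a_{\nu+2}^2-a_{\nu+1}^2$. A common
rescaling of the $a_\nu$ gives (\ref{special}).
\end{pf}

For $c=(c_1,c_2,c_3)$ with sum zero, consider the curve
\[
E(c):\quad y^2=X(X+c_1)(X-c_2)
\]
with the form $\pm dX/y$. Up to a translation of $X$, it is unchanged when we
permute the $c_\nu$ and multiply them by the sign of the permutation. For
pairwise independent linear forms $p_1,\dots,p_4$ put
\begin{equation}\label{d}
d=\bigl([p_1,p_2][p_3,p_4],\ [p_1,p_3][p_4,p_2],\ [p_1,p_4][p_2,p_3]\bigr).
\end{equation}
Over the field of coefficients we have
\begin{equation}\label{quartic}
(v^2=p_1p_2p_3p_4,\ \pm ds/v)\cong(E(d),\ \pm dX/y).
\end{equation}
Indeed, using $\SL$ we may assume $p_1=1$ and
$p_2p_3p_4=a\prod_{k=2}^4(s-s_k)$. Then we put $X=a(s-s_4)$ and $y=av$.

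To $\ell\in Y$ we attach the surface and the 2-form
\[
S_\ell:\quad y^2=X(X+A_1)(X-A_2),\qquad \Omega=ds\wedge dX/y .
\]
This equation is minimal with nonzero discriminant exactly when $\ell\in Y'$.
That is the condition for its minimal resolution, again denoted $S_\ell$, to be a
$K3$ surface.

As in \cite{KSTT}, we call $S(x)$ an \emph{extended double $4H$ surface} if the
double cover (\ref{4H}) has only simple singularities. Write its $k$-th factor as
$f_k=g_k(s)t+h_k(s)$ and put $Q_{kl}=g_kh_l-g_lh_k\in V_2$. By (\ref{quartic})
over $\C(s)$ we have $(S(x),\pm ds\wedge dt/w)\cong(S_\ell,\pm\Omega)$, where
\begin{equation}\label{AQ}
A_1=Q_{12}Q_{34},\qquad A_2=Q_{13}Q_{42},\qquad A_3=Q_{14}Q_{23}.
\end{equation}
In each row we take $\ell_{\nu1}\ell_{\nu2}$ to be the first quadratic factor and
$\ell_{\nu3}\ell_{\nu4}$ the second. For a double $4H$ surface, $\ell$ is thus
fixed by ordering the two points of each $H_k\cap H_l$. This ordering is part of
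the marking in \cite{KSTT}.

\subsection{Coordinates and marking}

Let $\Lambda=T(\frac12)=\Z^8$, with the form
$\langle r,r\rangle=2r_1r_2+2r_3r_4-r_5^2-\dots-r_8^2$. The cone $\cD$ over $D^+$
consists of the vectors
\begin{equation}\label{eta}
\eta=\eta_1\bigl(1,\ \tfrac12z^2-\tau_1\tau_2,\ \tau_1,\ \tau_2,\ z\bigr),
\qquad \eta_1\in\C^*,\quad z\in\C^4,
\end{equation}
with $\Im\tau_1>0$ and $2\,\Im\tau_1\,\Im\tau_2>(\Im z)^2$. Here
$z^2=\sum z_k^2$. We write $Z=(\tau_1,\tau_2,z)$. The group $G^+$ consists of the
isometries of $\Lambda$ preserving $\cD$, and
$\Gamma=\{g\in G^+:g\equiv1\bmod2\}$. A modular form of weight $k$ for $\Gamma$
is a $\Gamma$-invariant holomorphic function on $\cD$, homogeneous of degree
$-k$. We denote their space by $M_k(\Gamma)$. It is zero for odd $k$, since
$-1\in\Gamma$.

We also use the coordinates
\[
Z^\flat=(\tau_1^\flat,\tau_2,z^\flat)
=(\tau_1+\tau_2+z_3+z_4,\ \tau_2,\ z_1,\ z_2+1,\ z_3+\tau_2,\ z_4+\tau_2+1).
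\]
Define $\eta^\flat$ from $\eta_1$ and $Z^\flat$ by (\ref{eta}). Then
$\eta_2^\flat=\eta_1+\eta_2+\eta_4+\eta_6+\eta_8$, and $\eta\mapsto\eta^\flat$ is an
integral isometry. Let $\varepsilon_1,\dots,\varepsilon_4,e_1,\dots,e_4$ be the
basis of $\Lambda$ in which $\eta$ has the coordinates $\eta^\flat$.

Put $m_k=(m_k',m_k'')=(0,0),(0,1),(1,0),(1,1)\in\F_2^2$ for $k=1,2,3,4$. Define
linear maps $v_\nu:\F_2^2\to\Lambda/2\Lambda$ by
\[
v_2(m)=m'\varepsilon_1+m''\varepsilon_4,\qquad
v_3(m)=m'\varepsilon_3+m''\varepsilon_2,\qquad v_1=v_2+v_3 .
\]
The unit vector belonging to the original coordinate $z_k$ has the class
$e_k+v_3(m_k)$.

For $\ell\in Y^\circ$ the surface $S_\ell$ has 12 fibres of type $I_2$. Let $F$ be a
fibre and $O$ the zero section. Let $E_{\nu k}$ be the component over
$\ell_{\nu k}=0$ that misses $O$. For a set $I$ of labels let $E_I$ be the sum of
the corresponding curves. The three sections of order two have the classes
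$O+2F-\frac12E_I$, where $I$ is a union of two rows. Twice any section meets
only identity components, so by the height formula there are no other nonzero
torsion sections. Hence $F$, the $E_{\nu k}$ and the four torsion sections span a
primitive sublattice (see \cite{SS}). It is the lattice $P$ of
\cite[Proposition 1.4]{KSTT}.

The group $P^*/P$ has order $2^8$. It consists of the $\frac12E_I$ for which the
three rows of $I$ have cardinalities of equal parity, modulo unions of two full
rows. For such $I$ put
\[
\iota(I)=\sum_{(\nu,k)\in I}\bigl(e_k+v_\nu(m_k)\bigr)\in\Lambda/2\Lambda .
\]

\begin{lem}\label{glue}
The map $\iota$ gives an isomorphism $P^*/P\cong\Lambda/2\Lambda$, and
\[
\langle\iota(I),\iota(I)\rangle\equiv|I|\bmod4,\qquad
\langle\iota(I),\iota(I')\rangle\equiv|I\cap I'|\bmod2 .
\]
\end{lem}
\begin{pf}
It suffices to check the congruences on generators. We take the pairs within a
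row and the triple $\{(1,1),(2,1),(3,1)\}$. Their images are
$e_k+e_l+v_\nu(m_k+m_l)$ and $e_1$. Each $v_\nu(m)$ has norm $0$ modulo 4. The
product $\langle v_\mu(m),v_\nu(n)\rangle$ is $0$ if $\mu=\nu$ and $\det(m,n)$
otherwise. Moreover $\det(m_i+m_j,m_k+m_l)\equiv|\{i,j\}\cap\{k,l\}|$. The
congruences follow. Every full row has the sum $e_1+\dots+e_4$, so $\iota$ descends
to $P^*/P$. It is injective because the discriminant form is nondegenerate.
\end{pf}

Adjoin to $P\oplus T$ the vectors $\frac12(E_I+r)$ with $r\equiv\iota(I)$. We obtain
an even unimodular lattice $L$, the $K3$ lattice. An element of $G^+$ extends to
$L$ by the identity on $P$ exactly when it lies in $\Gamma$.

We shall use the following theorem of Nikulin \cite[3.6.2, 3.6.3]{Ni}. An
indefinite even 2-elementary lattice is determined by its signature and
discriminant form, and every automorphism of that form lifts to an isometry.

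Consequently every primitive embedding $P\subset{\rm Pic}(S)$ for a $K3$ surface
$S$ extends to an isometry $L\cong H^2(S,\Z)$. After composing with
${\rm diag}(-1,-1,1,\dots,1)$ on $T$ if necessary, the class of the 2-form lies in
$\cD$. For $\ell\in Y^\circ$ the class of $\Omega$ thus defines the \emph{period}
$\eta(\ell)\in\cD/\Gamma$. Its coordinates are the integrals of $\Omega$ over
cycles dual to the basis of $T$. So this is the period of \cite{KSTT}, for a basis
of $T$ adapted to $\iota$.

\section{The period mapping and the compactification}
\subsection{The isomorphism theorem}

\begin{thm}\label{iso}
The period mapping extends to an isomorphism $Y'/\SL\cong\cD/\Gamma$. It induces a
ring isomorphism with $R_d\cong M_{2d}(\Gamma)$ for every $d$. In particular
${\rm Proj}\,R$ is the Baily--Borel compactification of $D^+/\Gamma$.
\end{thm}
\begin{pf}
(Step 1) \emph{The period mapping is injective on $Y^\circ/\SL$.}
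If $\eta(\ell)=\eta(\ell')$, there is a Hodge isometry that is the identity on $P$
and matches the two forms $\Omega$. The sum of the four torsion sections meets
every fibre component. Adding a large multiple of $F$ makes it ample on both
surfaces. By the Torelli theorem \cite{PS} the isometry comes from an isomorphism.

This isomorphism preserves the fibration, each torsion section and each labelled
fibre. So $\ell'=c\cdot h\ell$ with $h\in\SL$ and $c\in\C^*$. Multiplying $\ell$ by
$c$ multiplies the period by $\pm c^{-1/2}$. Hence $c=1$.

(Step 2) \emph{Extension.}
Put $U=\langle F,O\rangle$. Let ${\cal E}$ be the quotient of the period cone of
$U^\perp\subset L$ by $O^+(U^\perp)$. The minimal Weierstrass data in
$V_8\oplus V_{12}$ with nonzero discriminant are $\SL$-stable, and the period of
$\pm\Omega$ identifies their orbit space with ${\cal E}$. This is the Torelli and
surjectivity theorem for elliptic $K3$ surfaces with a section; see \cite{PS} and
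\cite[Chapter 7]{OO}.

The map $Y\to V_8\oplus V_{12}$ is homogeneous and only $0$ maps to $0$, so it is
finite. The preimage of the above data is $Y'$. Thus $Y'$ consists of stable
points, and $Y'/\SL$ is normal of dimension 7 and finite over ${\cal E}$.

The map $\cD/\Gamma\to{\cal E}$ is also finite. Indeed the translates of $\cD$ form
a locally finite family, and the stabilizer of $\cD$ acts on it through a group
containing $\Gamma$ with finite index.

The period mapping on $Y^\circ/\SL$ is a holomorphic map over ${\cal E}$. By
Riemann's extension theorem it extends to a finite map $Y'/\SL\to\cD/\Gamma$. The
target is irreducible and normal of dimension 7, and the degree is one by Step 1.
So the map is an isomorphism.

(Step 3) \emph{The rings.}
Now $M_{2d}(\Gamma)$ is the space of $\SL$-invariant holomorphic functions on $Y'$
that are homogeneous of degree $d$. By Lemma \ref{normal} they extend to the cone
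$Y$. Homogeneous holomorphic functions on $Y$ are polynomials.
\end{pf}

We henceforth identify $R_d$ with $M_{2d}(\Gamma)$. By Step 2, for every
$\ell\in Y'$ the triple $(H^2(S_\ell,\Z),U,\Omega)$ is isomorphic to
$(L,U,\eta(\ell))$.

\begin{thm}\label{all}
Every $K3$ surface $S$ with a primitive embedding $P\subset{\rm Pic}(S)$ is an
extended double $4H$ surface.
\end{thm}
\begin{pf}
By Theorem \ref{iso} and the Torelli theorem, $S\cong S_\ell$ with $\ell\in Y'$. We
first solve (\ref{AQ}).

Split each $A_\nu$ into two quadratics and name them as in (\ref{AQ}). They are
the components of a bivector $Q=Q_2s^2+Q_1s+Q_0$, with $Q_i\in\bigwedge^2\C^4$ and
$Q\wedge Q=0$. In particular $Q_1\wedge Q_1+2Q_2\wedge Q_0=0$. It follows that
$Q_2\wedge Q_0$ is a nonzero constant times
\[
\sum_\nu\bigl([\ell_{\nu1},\ell_{\nu3}][\ell_{\nu2},\ell_{\nu4}]
+[\ell_{\nu1},\ell_{\nu4}][\ell_{\nu2},\ell_{\nu3}]\bigr).
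\]
The three splittings of $A_\nu$ give three values of the $\nu$-th term. They add up
to zero, and all vanish only if $A_\nu$ has a root of multiplicity at least 3.

So if $R_1$ does not vanish at $\ell$, we can arrange that $Q_2\wedge Q_0\ne0$. Then
$Q_2=a\wedge b$ and $Q_0$ define complementary planes. From
$Q_1\wedge Q_2=Q_1\wedge Q_0=0$ we get $Q_1=a\wedge d+c\wedge b$ with $c,d$ in the
plane of $Q_0$. The relation for $Q_1\wedge Q_1$ gives $Q_0=c\wedge d$. Thus
$Q=(as+c)\wedge(bs+d)$, which solves (\ref{AQ}).

Otherwise we are in the case (\ref{special}). The forms $st$, $s+t$, $1$ have the
minors $s^2,s,1$. Suitable linear combinations $f_1,f_2,f_3$ of them therefore have
$(Q_{12},Q_{31},Q_{23})=(a_1^2,a_2^2,a_3^2)$. Then $f_4=-f_1-f_2-f_3$ solves
(\ref{AQ}).

The resulting double cover is birational to $S$. Its branch curve is reduced,
because otherwise the geometric genus would be zero. The generator
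$ds\wedge dt/w$ of its dualizing sheaf is $\pm\Omega$, so it is holomorphic on a
resolution. Hence all singularities are simple.
\end{pf}

\subsection{Changes of labels and mirrors}

The group $S_4\wr S_3$ acts on $Y$ by permuting the labels and multiplying each
$\ell_\nu$ by the sign of the permutation of the rows. This does not change
$(S_\ell,\pm\Omega)$.

\begin{lem}\label{equiv}
If $w\in S_4\wr S_3$ and $g\in G^+$ satisfy $g\iota(I)=\iota(wI)$ for all $I$, then
$\eta(w\ell)=g\eta(\ell)$. This applies in the following cases.
\begin{enumerate}
\item[\rm(a)] Let $I$ be a pair within a row. The reflection in any vector
$r\equiv\iota(I)$ of norm $-2$ corresponds to the transposition of $I$. In
particular, permuting the $z_k$ corresponds to permuting the $\ell_{3k}$ in the
same way.
\item[\rm(b)] The translation $\tau_1\mapsto\tau_1+1$ corresponds to the exchange
of rows $1$ and $2$.
\item[\rm(c)] The map $J:(\varepsilon_1,\dots,\varepsilon_4)\mapsto
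(\varepsilon_3,\varepsilon_4,-\varepsilon_1,-\varepsilon_2)$, fixing all $e_k$,
corresponds to the exchange of rows $2$ and $3$.
\item[\rm(d)] The map $J':(\varepsilon_1,\dots,\varepsilon_4)\mapsto
(\varepsilon_4,\varepsilon_3,-\varepsilon_2,-\varepsilon_1)$, fixing $e_1,e_4$ and
exchanging $e_2,e_3$, corresponds to the transposition $(23)$ in every row.
\end{enumerate}
\end{lem}
\begin{pf}
The isometries $w$ of $P$ and $g$ of $T$ glue to an isometry of $L$. This proves the
first claim on $Y^\circ$, and by continuity on $Y'$. The reflection in (a) is
$r'\mapsto r'+\langle r',r\rangle r$, so (a) follows from Lemma \ref{glue}. The map
in (b) exchanges $v_1$ and $v_2$, and $J$ exchanges $v_2$ and $v_3$. The map $J'$
exchanges $m'$ and $m''$ in every $v_\nu$.
\end{pf}

By Lemma \ref{glue}, a vector of norm $-1$ in $\Lambda$ lies in one of the 64
classes
\begin{equation}\label{delta}
\begin{split}
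\delta(i,j,k)&=\iota\bigl(\{(1,i),(2,j),(3,k)\}\bigr)\\
&=e_i+e_j+e_k+v_2(m_i+m_j)+v_3(m_i+m_k).
\end{split}
\end{equation}

\begin{lem}\label{mirror}
Let $\delta\equiv\delta(i,j,k)$ have norm $-1$. Then
$\ell_{1i},\ell_{2j},\ell_{3k}$ are proportional along $\cD\cap\delta^\perp$. Every
modular form for $\Gamma$ has even order along $\delta^\perp$.
\end{lem}
\begin{pf}
The last claim holds because the reflection in $\delta$ belongs to $\Gamma$.

Let $W$ be the image of $\cD\cap\delta^\perp$ in $Y'/\SL$. It is an irreducible
hypersurface. The vectors $E_{1i}$, $E_{2j}$, $E_{3k}$ and
$-\frac12(\delta+E_{1i}+E_{2j}+E_{3k})$ span a root lattice $D_4$ in $U^\perp$,
orthogonal to the period. So every surface in $W$ has an additive fibre. This
means that the $A_\nu$ have a common root. Outside codimension 2 in $Y'$, such a
root is unique and is simple for each $A_\nu$. Hence there is exactly one triple
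$(i',j',k')$ such that $\ell_{1i'},\ell_{2j'},\ell_{3k'}$ are proportional on $W$.

Write $\Lambda=\Z\delta\oplus\Lambda'$, where
$\Lambda'\cong\langle1\rangle^2\oplus\langle-1\rangle^5$. Let $w\in S_4^3$ fix
$(i,j,k)$. Nikulin's theorem for $\Lambda'(2)$ lifts $w$ to an isometry fixing
$\delta$. We can make the lift preserve $\cD$ by changing the sign of a positive
basis vector of $\Lambda'$. So $wW=W$ by Lemma \ref{equiv}. Thus every such $w$
fixes $(i',j',k')$, which forces $(i',j',k')=(i,j,k)$.
\end{pf}

\section{A theta constant of genus 8}

Identify ${\bf R}^4$ with the Hamilton quaternions, and let a dot denote the
standard bilinear product. For $\zeta\in\C^4$, $\Im t_1>0$ and
$\Im t_1\,\Im t_2>(\Im\zeta)^2$, put
\begin{equation}\label{Phi}
\Phi(t_1,t_2,\zeta)=\frac18\sum_{\substack{g\in\Z^4\\ h\in(\Z+\frac12)^4}}
(-1)^{h_1+\dots+h_4}\,
e^{\pi i\left(|g|^2t_1+|h|^2t_2+2(\bar gh)\cdot\zeta\right)} .
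\end{equation}
Then $8\Phi$ is the Riemann theta constant of genus 8 with both characteristic
vectors equal to $(0,0,0,0,\frac12,\frac12,\frac12,\frac12)$. The period matrix is
\[
\begin{pmatrix}t_1I_4&{}^tN_\zeta\\ N_\zeta&t_2I_4\end{pmatrix},
\qquad N_\zeta:g\mapsto g\zeta .
\]
It commutes with left multiplication by quaternions. So the abelian eightfold has
quaternion multiplication, like the Kuga--Satake factors in
\cite[Theorem 7]{KSTT}.

\begin{prop}\label{grit}
Put $\xi=\xi_1(1,\zeta^2-t_1t_2,t_1,t_2,\zeta)$. Then $\xi_1^{-2}\Phi$ is a modular
form of weight $2$ for $O^+(U^2\oplus\langle-2\rangle^4)$ with a character of order
$2$. Its zeros are simple. They are the hyperplanes orthogonal to the vectors
\[
(2a,n),\qquad a,n\in\Z^4,\qquad n^2-4(a_1a_2+a_3a_4)=1 .
\]
\end{prop}
\begin{pf}
Let ${\cal O}=\Z^4\cup(\Z+\frac12)^4$ be the Hurwitz order. Put
$\chi(r)=(-1)^{r_1+\dots+r_4}$ on $(\Z+\frac12)^4$ and $\chi=0$ on $\Z^4$.
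Gritsenko \cite[\S5]{Gr} proved the stated properties for the lift of the product
of four odd Jacobi theta functions. Its Fourier expansion (see also \cite{CG}) is
\begin{equation}\label{lift}
\sum_{\substack{n,m>0\ {\rm odd}\\ r\in{\cal O},\ |r|^2=nm}}
\sigma_1\bigl(\gcd(n,m,2r)\bigr)\,\chi(r)\,e^{\pi i(nt_1+mt_2+2r\cdot\zeta)} .
\end{equation}
We show that this equals (\ref{Phi}). Identities of this kind go back to
\cite{FH}.

Fix $n,m,r$. Right ideals of ${\cal O}$ are principal, and ${\cal O}$ has 24 units.
So the number of $(g,h)\in{\cal O}^2$ with $|g|^2=n$ and $\bar gh=r$ is 24 times
the number of right ideals of norm $n$ containing $r$. We count these at an odd
prime $p$, where ${\cal O}\otimes\Z_p={\rm M}(2,\Z_p)$. Let $p^a,p^b,p^c$ be the
exact powers of $p$ dividing $n,m,r$. The ideals correspond to the subgroups of
index $p^a$ in $\Z/p^c\times\Z/p^{a+b-c}$. There are $1+p+\dots+p^{\min(a,b,c)}$ of
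them. Hence (\ref{lift}) equals $\frac1{24}\sum\chi(\bar gh)\,e(g,h)$, where $g,h$
run over the elements of odd norm and $e(g,h)$ is the exponential in (\ref{Phi}).

The elements of even norm form an ideal $\mathfrak p$ with
${\cal O}/\mathfrak p=\F_4$, and $\Z^4=\mathfrak p\cup(1+\mathfrak p)$. The function
$\chi$ factors through $\F_4$, and its sum over $\F_4^*$ is zero. The units map
onto $\F_4^*$, and $e(ug,uh)=e(g,h)$ for every unit $u$. Therefore (\ref{lift})
equals
\begin{equation}\label{odd}
\frac18\sum_{g\in1+\mathfrak p,\ h\in{\cal O}}\chi(h)\,e(g,h).
\end{equation}
The same sum over $g\in\mathfrak p$ vanishes, as we see by averaging over the
units. Adding it gives (\ref{Phi}).
\end{pf}

Let $\vartheta_2,\vartheta_3,\vartheta_4$ be Jacobi's theta constants with nome
$e^{\pi i\tau}$. From (\ref{odd}) we get
\begin{gather}
\Phi\bigl(t_1+t_2+2\zeta_3,\ t_2,\ \zeta+(0,0,t_2,0)\bigr)=-\Phi(t_1,t_2,\zeta),
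\label{heis}\\
\Phi\bigl(t_1,t_2,(-\tfrac12,\tfrac12,-\tfrac12,\tfrac12)\bigr)
=\tfrac1{16}\,\vartheta_2^4(t_1)\,\vartheta_2^4(t_2).\label{value}
\end{gather}
For (\ref{heis}) replace $h$ by $h+gj$, where $j$ is the third basis quaternion.
For (\ref{value}) note that $e^{2\pi i(\bar gh)\cdot\zeta}$ cancels the sign
$\chi(\bar gh)=\chi(h)$, and that $1+\mathfrak p$ has the theta series
$\frac12(\vartheta_3^4-\vartheta_4^4)=\frac12\vartheta_2^4$.

\begin{df}
We put
\begin{align*}
\theta(Z)&=\Phi\bigl(\tfrac12\tau_1^\flat,\ \tau_2,\ \tfrac12z^\flat\bigr),\\
\psi(Z)&=\Phi\bigl(\tau_1,\ \tau_2,\
\tfrac12(z_1+z_2,\ z_1-z_2,\ z_3+z_4,\ z_3-z_4)\bigr).
\end{align*}
For $\sigma\in S_4$ we put
$Z^\sigma=(\tau_1,\tau_2,z_{\sigma(1)},\dots,z_{\sigma(4)})$. As functions on $\cD$,
the symbols $\theta$ and $\psi$ mean $\eta_1^{-2}\theta(Z)$ and
$\eta_1^{-2}\psi(Z)$.
\end{df}

\begin{lem}\label{div}
The functions $\theta$ and $\psi$ are modular forms of weight $2$ for a subgroup of
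finite index in $\Gamma$, and their zeros are simple. The zeros of $\theta$ are
exactly the $\delta^\perp$ with $\delta$ of norm $-1$ in a class $\delta(i,j,i)$.
Every zero divisor of $\psi$ is an $r^\perp$ with $r$ of norm $-2$ in the class
$\iota(\{(3,1),(3,2)\})$ or $\iota(\{(3,3),(3,4)\})$.
\end{lem}
\begin{pf}
Both substitutions are rational similitudes $\eta\mapsto\xi$ with $\xi_1=\eta_1$.
This gives the first claim.

For $\theta$, the hyperplane of $(2a,n)$ becomes $\delta^\perp$, where
\[
\delta=a_1\varepsilon_1+2a_2\varepsilon_2+2a_3\varepsilon_3+a_4\varepsilon_4
+\textstyle\sum n_ke_k .
\]
These are all the vectors of norm $-1$ with even coefficients at $\varepsilon_2$ and
$\varepsilon_3$. By (\ref{delta}) this condition means $i=k$.

For $\psi$ we get $r=(2a,\ n_1+n_2,\ n_1-n_2,\ n_3+n_4,\ n_3-n_4)$ in the original
coordinates. This vector has norm $-2$. Exactly one $n_k$ is odd, because
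$n^2\equiv1\bmod4$. So $r$ lies in one of the two stated classes.
\end{pf}

\section{Thomae formulas and the inverse mapping}
\subsection{The formulas}

\begin{thm}\label{thomae}
Let $\ell\in Y'$, and let (\ref{eta}) be any representative of its period. For every
$\sigma\in S_4$ we have
\begin{align}
\prod_{k=1}^4[\ell_{1k},\ell_{3\sigma(k)}]
&=-(2\pi)^8\,\eta_1^{-4}\,\theta(Z^\sigma)^2,\label{T1}\\
[\ell_{3\sigma(1)},\ell_{3\sigma(2)}][\ell_{3\sigma(3)},\ell_{3\sigma(4)}]
&=4(2\pi)^4\,\eta_1^{-2}\,\psi(Z^\sigma).\label{T2}
\end{align}
The formulas for the other rows follow by the substitutions {\rm(b)} and {\rm(c)} of
Lemma \ref{equiv}.
\end{thm}
\begin{pf}
By Lemma \ref{equiv}(a) we may take $\sigma=1$. Denote the left sides by
$M\in R_2$ and $u\in R_1$.

(Step 1) \emph{Proportionality.}
By Lemma \ref{mirror}, $M$ vanishes to order at least 2 on each zero divisor of
$\theta$. By Lemma \ref{equiv}(a), $u$ changes sign under the reflection in each
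zero divisor of $\psi$, so it vanishes there. Thus $M/\theta^2$ and $u/\psi$ are
holomorphic modular forms of weight 0. By Koecher's principle
\[
M=C\theta^2,\qquad u=C'\psi
\]
with nonzero constants $C,C'$.

(Step 2) \emph{Restriction to $Z^\flat=(\tau,\tau',0)$.}
This locus lies on the four hyperplanes $e_k^\perp$, and $e_k\equiv\delta(k,k,k)$.
By Lemma \ref{mirror} we have $\ell_\nu=c_\nu\,p_1\otimes\dots\otimes p_4$ there,
with $\sum c_\nu=0$. With $d$ as in (\ref{d}),
\[
u=c_3d_1,\qquad
\prod_k[\ell_{1k},\ell_{3\sigma_0(k)}]=c_1c_3d_1^2\quad
\text{for }\sigma_0=(12)(34).
\]
On this locus $Z=(\tau+\tau'+1,\ \tau',\ 0,-1,-\tau',-\tau'-1)$ and
$(Z^{\sigma_0})^\flat=(\tau,\tau',-1,1,-1,1)$. Now (\ref{heis}), (\ref{value}) and
$\vartheta_2^4(\tau/2)=4\vartheta_2^2(\tau)\vartheta_3^2(\tau)$ give
\begin{equation}\label{res}
\begin{split}
c_3d_1&=-\tfrac1{16}C'\eta_1^{-2}\,\vartheta_2^4(\tau)\,\vartheta_2^4(\tau'),\\
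c_1c_3d_1^2&=\tfrac1{16}C\eta_1^{-4}\,
\vartheta_2^4(\tau)\,\vartheta_3^4(\tau)\,\vartheta_2^8(\tau').
\end{split}
\end{equation}
The map $J$ sends $(\eta_1,\tau,\tau')$ to $(-\tau\eta_1,-1/\tau,\tau')$ and
replaces $c_3d_1$ by $-c_2d_1$. The map $J'$ sends it to
$(-\tau'\eta_1,\tau,-1/\tau')$ and replaces $c_3d_1$ by $-c_3d_2$. We apply both to
the first equation and use $\vartheta_2^4(-1/\tau)=-\tau^2\vartheta_4^4(\tau)$. We
find numbers $\omega,\omega'$ such that
\begin{equation}\label{cd}
c=\Bigl(\frac{2\pi}{\omega}\Bigr)^2
(\vartheta_3^4,-\vartheta_4^4,-\vartheta_2^4)(\tau),\qquad
d=\Bigl(\frac{2\pi}{\omega'}\Bigr)^2
(\vartheta_2^4,\vartheta_4^4,-\vartheta_3^4)(\tau').
\end{equation}

(Step 3) \emph{The constants.}
By Jacobi's formula, $dX/y$ on $y^2=X(X-\vartheta_2^4)(X-\vartheta_3^4)$ has the
period lattice $2\pi(\Z+\tau\Z)$. This curve is
$E(-\vartheta_2^4,\vartheta_3^4,-\vartheta_4^4)$. By the symmetry of $E(c)$ noted in
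Section 1, the curves $E(c)$ and $E(d)$ have the period lattices
$\omega(\Z+\tau\Z)$ and $\omega'(\Z+\tau'\Z)$.

Put $v^2=p_1p_2p_3p_4$, $X=v^2X_1$ and $y=v^3y_1$. By (\ref{quartic}) this exhibits
$S_\ell$ as the Kummer surface of $E(c)\times E(d)$. The quotient map $q$ satisfies
$q^*\Omega=(ds/v)\wedge(dX_1/y_1)$.

Take $\tau,\tau'$ very general. The map $q_*$ is a bijection of transcendental
lattices that doubles the form \cite{Mo}, and $q_*q^*\Omega=2\Omega$. Hence $\Omega$
has the coordinates $\frac12\omega\omega'(1,-\tau\tau',\tau,\tau')$ in a standard
basis of the transcendental lattice $U(2)^2$. In the basis
$\varepsilon_1,\dots,\varepsilon_4$ it has the coordinates
$\eta_1(1,-\tau\tau',\tau,\tau')$. The change of basis fixes a very general period
point, so it is $\pm1$. Thus $\omega\omega'=\pm2\eta_1$.

Substituting (\ref{cd}) in (\ref{res}) now gives $C'=4(2\pi)^4$ and
$C=-(2\pi)^8$.
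\end{pf}

\begin{rem}
Squaring (\ref{T2}) gives
\[
{\rm disc}(Q_{14})\,{\rm disc}(Q_{23})\,\eta_1^4=16(2\pi)^8\psi(Z)^2 .
\]
This evaluates the hypergeometric period $\eta_1$ of \cite[Section 4]{KSTT}. It is
the analogue of $F(\frac12,\frac12,1;\lambda(\tau))=\vartheta_3^2(\tau)$.
\end{rem}

\subsection{Recovering the branch curves}

For each $j\in\{1,2,3,4\}$ choose $i\ne j$. For $k=1,3$ choose $\sigma_k\in S_4$ with
$\sigma_k(i)=k$ and $\sigma_k(j)=2$. Put
\[
\rho_k=\frac{\theta(Z^{\sigma_k})^2}{\theta(Z^{\sigma_k\circ(ij)})^2},\qquad
\alpha_j(Z)=\frac{1-\rho_3}{\rho_1-\rho_3},\qquad
\beta_j(Z)=\alpha_j(\tau_1+1,\tau_2,z),
\]
and $\lambda=\beta_3\beta_4/(\alpha_1\alpha_2)$.

\begin{thm}\label{inverse}
Let $S(x)$ be a marked double $4H$ surface with $12$ distinct singular fibres and
period point $Z$. In suitable coordinates on the two factors of
$\PP^1\times\PP^1$ its branch curves are
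\begin{align*}
H_1:&\quad t=\lambda s,\qquad\qquad H_4:\quad t=s,\\
H_2:&\quad(1-\lambda)(st+\beta_3\beta_4)+\lambda(\alpha_1+\alpha_2)(t-s)
-(\beta_3+\beta_4)(t-\lambda s)=0,\\
H_3:&\quad(1-\lambda)(st+\alpha_3\alpha_4)+\lambda(\beta_1+\beta_2)(t-s)
-(\alpha_3+\alpha_4)(t-\lambda s)=0 .
\end{align*}
\end{thm}
\begin{pf}
Let $s_{\nu k}$ be the root of $\ell_{\nu k}$. Choose $s$ so that
$(s_{31},s_{32},s_{33})=(0,\infty,1)$. By (\ref{T1}) we have
$\rho_k=(s_{1i}-s_{3k})/(s_{1j}-s_{3k})$. Solving gives $s_{1j}=\alpha_j$, and then
Lemma \ref{equiv}(b) gives $s_{2j}=\beta_j$.

Choose $t$ so that $H_4$ is $t=s$. Since $H_1$ meets $H_4$ over $0$ and $\infty$, it
is $t=\lambda s$ for some $\lambda\ne0,1$. Normalize $f_2$ so that $st$ has the
coefficient 1. By (\ref{AQ}),
\[
f_2(s,s)=(s-\beta_3)(s-\beta_4),\qquad
f_2(s,\lambda s)=\lambda(s-\alpha_1)(s-\alpha_2).
\]
These equations determine $\lambda$ and $f_2$ as stated. Exchanging $\alpha$ and
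$\beta$ gives $f_3$.
\end{pf}

\section{The ring of modular forms}

We write $\theta_{\sigma(1)\sigma(2)\sigma(3)\sigma(4)}$ for
$\eta_1^{-2}\theta(Z^\sigma)$. We need five more translates of $\theta$ under $G^+$.
Let $\gamma$ be the cycle $1\mapsto2\mapsto4\mapsto3\mapsto1$. Lemma \ref{equiv} and
Theorem \ref{thomae} give translates $\theta^{(\nu)}$ whose squares are proportional
to $\prod_k[\ell_{\nu k},\ell_{\nu+1,\gamma(k)}]$. Let $\theta'$ and $\theta''$ be the
translates of $\theta$ by the reflections in $\varepsilon_1-\varepsilon_2$ and
$\varepsilon_3-\varepsilon_4$. Put
\[
\Theta_1=\frac{(\theta_{1234}^2-\theta_{2134}^2)(\theta_{3412}^2-\theta_{4312}^2)}{\psi},
\qquad
\Theta_2=\frac{\theta^{(1)}\theta^{(2)}\theta^{(3)}\theta'}{\theta''}.
\]

On the set of 64 triples $(k_1,k_2,k_3)$, identified with $(\F_2^2)^3$, we use the
characters
\[
\mu_\nu=(-1)^{m'_{k_\nu}},\qquad \kappa_\nu=(-1)^{m''_{k_\nu}},\qquad
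\chi_\nu=\mu_\nu\kappa_\nu .
\]
The function
\[
n=\frac18\sum_\nu(1+\chi_\nu)(1-\chi_{\nu+1})(1+\mu_\nu\mu_{\nu+1})
\]
equals 1 if some $(k_\nu,k_{\nu+1})$ is $(1,2)$ or $(4,3)$, and equals 0 otherwise.

\begin{lem}\label{six}
$\Theta_1$ and $\Theta_2$ belong to $M_6(\Gamma)$. They are nonzero constant multiples
of
\begin{align*}
N_1&=[\ell_{11},\ell_{12}]^2[\ell_{13},\ell_{31}][\ell_{14},\ell_{32}]
[\ell_{13},\ell_{33}][\ell_{14},\ell_{34}],\\
N_2&=\prod_\nu[\ell_{\nu1},\ell_{\nu+1,2}][\ell_{\nu4},\ell_{\nu+1,3}].
\end{align*}
\end{lem}
\begin{pf}
For $\Theta_1$ use Theorem \ref{thomae} and the relation
$[a,c][b,d]-[a,d][b,c]=[a,b][c,d]$.

By Lemma \ref{div}, the divisor of $\Theta_2$ is supported on the hyperplanes
$\delta^\perp$ with $\delta$ of norm $-1$. Let $\delta\equiv\delta(k_1,k_2,k_3)$. The
form $\theta^{(\nu)}$ vanishes on $\delta^\perp$ exactly when
$k_{\nu+1}=\gamma(k_\nu)$. By (\ref{delta}), $\theta'$ vanishes there exactly when the
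$\mu_\nu$ are all equal, and $\theta''$ exactly when the $\kappa_\nu$ are all equal. So
the order of $\Theta_2$ is
\[
\frac14\sum_\nu\Bigl((1+\kappa_\nu\mu_{\nu+1})(1-\mu_\nu\kappa_{\nu+1})
+\mu_\nu\mu_{\nu+1}-\kappa_\nu\kappa_{\nu+1}\Bigr)=2n .
\]
By Lemma \ref{mirror} the order of $N_2$ is at least $2n$. Hence $N_2/\Theta_2$ is
constant by Koecher's principle.
\end{pf}

\begin{thm}\label{ring}
The ring of modular forms for $\Gamma$ is Cohen--Macaulay. It is minimally generated
by $6$ forms of weight $2$, $27$ forms of weight $4$ and $37$ forms of weight $6$.
These can be chosen among the $G^+$-translates of $\psi$, $\theta^2$, $\Theta_1$ and
$\Theta_2$. Moreover
\[
\sum_{d\ge0}\dim M_{2d}(\Gamma)\,q^d
=\frac{1-q+27q^2+10q^3+27q^4-q^5+q^6}{(1-q)^7}.
\]
The generators embed the Baily--Borel compactification of $D^+/\Gamma$ in the
weighted projective space $\PP(1^6,2^{27},3^{37})$. The image is ${\rm Proj}\,R$, and
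the embedding is inverse to the period mapping.
\end{thm}
\begin{pf}
(Step 1) \emph{$R$ is Cohen--Macaulay.}
We have an equivariant isomorphism $\C[{\cal C}]\cong\C[V_4]\otimes H$ of
$\C[V_4]$-modules, where $H$ is the fibre algebra over $0$. Its Hilbert series is
\[
(1-q)^5\sum_d(d+1)^4q^d=1+11q+11q^2+q^3 .
\]
The part of degree 1 is $V_2^3\oplus V_0^2$. The cone ${\cal C}$ is Gorenstein, so
the part of degree 2 is dual to it. Hence
$\C[Y]\cong\C[V_4\oplus V_4]\otimes H^{\otimes3}$, and $R$ is a direct sum of modules
$(\C[V_4\oplus V_4]\otimes V_m)^{\SL}$ with $m\le6$.

By a theorem of Van den Bergh (\cite{VdB}, see also \cite{Br}), such a module of
covariants is Cohen--Macaulay when $m+2$ is less than the sum of the positive
weights of the representation. For $V_4\oplus V_4$ this sum is 12. The claim follows.

(Step 2) \emph{$\bar R=R/R_1R$ is the reduced ring of 64 lines.}
Fix forms as in (\ref{special}) with $[a_1,a_2]=1$. Placing the simple factor $b_\nu$
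at the label $(\nu,k_\nu)$ gives 64 points of $Y'$. By Lemma \ref{triple}, the zero
set of $R_1$ in ${\rm Spec}\,R$ consists of the 64 distinct $\C^*$-orbits through
them and the vertex. By Step 1 a basis of $R_1$ is then a regular sequence, and
$\bar R$ is Cohen--Macaulay of dimension 1. So it suffices to show that the scheme
$R_1=0$ in $Y$ is smooth at these points.

Near $a_\nu\otimes a_\nu\otimes a_\nu\otimes b_\nu$ in ${\cal C}$, the two invariants of
row $\nu$ generate the ideal $(s_{\nu1}-s_{\nu2},\,s_{\nu1}-s_{\nu3})$. Its zero scheme
is smooth, and its tangent space maps onto $a_\nu^2V_2\subset V_4$. Since
$a_1^2V_2+a_2^2V_2=V_4$, the equation $\sum A_\nu=0$ is transversal. This proves the
claim.

Thus $\bar R_d$ is a space of functions on the 64 triples $(k_1,k_2,k_3)$. Let $\cF_j$
be the span of the characters of $(\F_2^2)^3$ with exactly $j$ nontrivial components.
For $j=0,1,2,3$ its dimension is $1,9,27,27$. The space $\bar R_d$ is stable under
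$S_4^3$, which acts by affine maps. It is also stable under the rotation of the rows,
because $a_\nu\mapsto a_{\nu+1}$ belongs to $\SL$. Therefore $\bar R_d$ is a sum of some
of the $\cF_j$. The same holds for the span of all relabellings of one element.

(Step 3) \emph{Lower bounds.}
We have
\begin{gather*}
[a_\nu,a_{\nu+1}]=[b_\nu,a_{\nu+1}]=1,\qquad [a_\nu,b_{\nu+1}]=-1,\\
[b_\nu,b_{\nu+1}]=3,\qquad [a_\nu,b_\nu]=2 .
\end{gather*}
On the 64 points this gives
\[
\prod_k[\ell_{1k},\ell_{3k}]=\mu_1\mu_3+\kappa_1\kappa_3+\chi_1\chi_3,\quad
N_1=2+2\mu_1,\quad N_2=\chi_1\chi_2\chi_3(1-4n).
\]
The character $\chi_1\chi_2\chi_3$ occurs in $N_2$ with the coefficient $-\frac12$.
Hence the translates of $\theta^2$ give $\cF_2\subset\bar R_2$. Those of $\Theta_1$ and
$\Theta_2$ give $\cF_0+\cF_1+\cF_3\subset\bar R_3$.

The product $\cF_2\cF_2$ contains all characters, and
$\cF_2\cF_1=\cF_1+\cF_2+\cF_3$. So products of these forms give all functions in
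degree 4 and in every degree $d\ge6$. In degree 5 they give $\cF_1+\cF_2+\cF_3$.

(Step 4) \emph{Upper bounds.}
Suppose that $\bar R_5$ contains $\cF_0$. Averaging over $S_4^3$ gives a joint
invariant of $A_1,A_2$ of degree 5 that is nonzero at (\ref{special}).

Classically, the invariants of two binary quartics are generated by three invariants
of degree 2, four of degree 3 and one of degree 4 (see \cite{GY}). So every invariant
of degree 5 lies in the ideal of those of degree 2. The latter are spanned by the
quadratic invariants of $A_1$, $A_2$ and $A_3$. These vanish at (\ref{special}),
because each $A_\nu$ has a triple root. This is a contradiction.

It follows that $\bar R_2$ and $\bar R_3$ have no character in common. So all the
inclusions in Step 3 are equalities, and the Hilbert function of $\bar R$ is
\[
1,\ 0,\ 27,\ 37,\ 64,\ 63,\ 64,\ 64,\ \dots
\]
Thus $\bar R$ is minimally generated by bases of $\bar R_2$ and $\bar R_3$. The
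translates of $\psi$ span $R_1$, and a basis of $R_1$ is a regular sequence of length 6.
This gives the generators and the Hilbert series of $R$. The last assertion follows
from Theorem \ref{iso}.
\end{pf}

\begin{rem}
The forms of weights $2$ and $4$ do not separate the points of $D^+/\Gamma$. Take
$(A_1,A_2,A_3)=(-s^4,\ s^4-1,\ 1)$, and order the roots of $A_2$ as $(1,i,-1,-i)$ or as
$(1,-i,-1,i)$. No projective transformation matches the two labellings, so they give
different points of $D^+/\Gamma$. The elements of $R_1$ take opposite values at the two
labellings, and the products $\prod_k[\ell_{\mu k},\ell_{\nu\sigma(k)}]$ with
$\mu\ne\nu$ take equal values. Hence the two points have the same image in
$\PP(1^6,2^{27})$.
\end{rem}

\end{document}
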